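\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\symb}{\mathrm{symb}\,}
\newcommand{\dlog}{d\log}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ol}{\overline}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}
\numberwithin{equation}{section}

\begin{document}
\title{The Gelfand--MacPherson forms of the Pontryagin classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the forms which Gelfand and MacPherson obtained by integrating the Pontryagin form $p_k$ along the torus orbits of a real Grassmannian. For every $k$ and every Grassmannian, the result is an explicit sum of single-valued multiple polylogarithms times logarithmic forms, and we determine exactly when it vanishes. The one-form on configurations of $4k$ points in $\R\Pro^{2k-1}$ is the single-valued version of the form which defines Goncharov's Grassmannian polylogarithm. This answers a question of Goncharov. The same one-form has been described as the differential of a real $2k$-logarithm. We show that it is not closed for any $k\geq 2$, so that it has no primitive, even locally.
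\end{abstract}
\maketitle

\section{Introduction}
Let $x\neq 0,1$ be a real number. The Rogers dilogarithm is a primitive of
\begin{equation}\label{rogers}
\tfrac12\big(\log|x|\,\dlog|1-x|-\log|1-x|\,\dlog|x|\big)\ .
\end{equation}
It enters the combinatorial formula of Gabrielov, Gelfand and Losik for the first Pontryagin class \cite{GGL}. Gelfand and MacPherson \cite{GM} showed that $(\ref{rogers})$ arises by integrating the first Pontryagin form of $\Gr(2,\R^4)$ along the orbits of the diagonal torus. They proposed the corresponding integrals of higher Pontryagin forms as generalizations of the dilogarithm.

These are defined as follows. Let $r,s\geq1$ and $N=r+s$. Let $Y(\R)$ be the set of $N$-tuples $l=(l_1,\ldots,l_N)$ of linear forms on $\R^r$, any $r$ of which are independent. Let $\Sigma$ be the open simplex $\{t_i>0,\ \sum t_i=1\}$, and put
\begin{equation}\label{Phi}
\Phi:\Sigma\times Y(\R)\longrightarrow \Gr(r,\R^N)\ ,\quad
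\Phi(t,l)=\big\{\big(\sqrt{t_i}\;l_i(x)\big)_{1\leq i\leq N}: x\in\R^r\big\}\ .
\end{equation}
For fixed $l$, this parametrizes an orbit of the positive torus. Let $E$ be the tautological bundle, let $Q=E^\perp$, and let $P$ be a polynomial in their invariant Pontryagin forms. The \emph{Gelfand--MacPherson form} of $P$ is
$$\widehat P=\int_\Sigma\Phi^*P\ .$$
It descends to the space of configurations of $N$ points in $\R\Pro^{r-1}$. We write $\widehat p_k$ when $P=p_k(Q)$. This form has degree $4k-N+1$. The forms of $p_k(E)$ are obtained from these by the duality $E\leftrightarrow Q$.

Beyond $(\ref{rogers})$, closed formulae were known only in rank $r=2$ and, dually, in corank $s=2$. The formula in rank two was conjectured by Pirio \cite{Pi1}, and proved recently by Pirio \cite{Pi2} and by Rojas \cite{Ro}. The case of greatest interest is $r=s=2k$, where $\widehat p_k$ is a one-form. Rojas \cite{Ro} expresses it as a $(4k-1)$-fold integral with an explicit integrand. Three questions have remained open.
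\begin{enumerate}
\item How is this one-form related to the Grassmannian polylogarithm of \cite{Go2}? The question is raised in \cite[\S1.2]{Go2}.
\item Is it closed? In \cite[\S1.2]{Go2} it is described as the differential of a real Grassmannian $2k$-logarithm. Rojas points out that closedness does not follow from the known vanishing theorems when $k\geq2$.
\item Can the forms be written using multiple polylogarithms when $r>2$? See the introduction of \cite{Ro}.
\end{enumerate}
In this paper we answer the first two questions, and the third for all the classes $p_k$.

\subsection{Results}
Subsets of indices are listed in increasing order, and $\eps(A,B,\ldots)$ denotes the sign of the permutation which sorts the concatenation of $A,B,\ldots$. We write $\Delta(i_1,\ldots,i_r)$, or $\Delta_I$, for the determinant of $l_{i_1},\ldots,l_{i_r}$. For any set $M=\{i_1<\ldots<i_m\}$, put
$$\Omega_M=\dlog\frac{l_{i_2}}{l_{i_1}}\wedge\ldots\wedge\dlog\frac{l_{i_m}}{l_{i_1}}\ .$$
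If $I$ and $J$ are disjoint sets of $r$ indices, the \emph{single-valued Aomoto polylogarithm} is the absolutely convergent integral
\begin{equation}\label{Sdef}
S(I|J)=\gamma_r\int_{\Pro^{r-1}(\C)}\Omega_I\wedge\ol{\Omega_J}\ ,\qquad
\gamma_r=(-1)^{r(r-1)/2}(2\pi i)^{1-r}\ .
\end{equation}
For $r=1$ it equals $1$. We write $S(c;A|B)$ for the integral of rank $r-1$ formed with the restrictions of the $l_i$ to the kernel of $l_c$.

\subsubsection{The one-forms}
Let $C_k=(-1)^{k+1}4^{1-2k}(2\pi)^{-2k}$.

\begin{thm}\label{thm1}
Let $r=s=2k$. Then
\begin{equation}\label{oneform}
\widehat p_k=C_k\sum_{I,J}\eps(I,J)\,S(I|J)\,\dlog|\Delta_I|\ ,
\end{equation}
where $(I,J)$ runs over the ordered partitions of $\{1,\ldots,4k\}$ into two sets of size $2k$. Every non-zero one-form $\widehat P$, on any Grassmannian, is a constant multiple of one of these.
\end{thm}

The Grassmannian polylogarithm of \cite{Go2} is a primitive of the closed form
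\begin{equation}\label{gon}
(r!)^2\sum_{I,J}\eps(J,I)\,\mathcal A_{r-1}(J;I)\,\dlog\Delta_I\ ,
\end{equation}
where $\mathcal A_{r-1}$ is Aomoto's multivalued polylogarithm. We shall see that $(-1)^{r-1}S(I|J)$ satisfies the differential equation of $\mathcal A_{r-1}(J;I)$, with $\partial$ in place of $d$. Thus, up to a constant factor, \emph{the Gelfand--MacPherson form is obtained from Goncharov's form by replacing each Aomoto polylogarithm by its single-valued version, and restricting to real configurations.} The coefficients of the two forms also have proportional symbols modulo products (corollary \ref{corprod}).

\subsubsection{Closedness}
The product terms cannot be neglected.

\begin{thm}\label{thm2}
Let $r=s=2k$. Then
\begin{equation}\label{dform}
d\,\widehat p_k=C_k\sum_{c,A,e,B}\eps(c,A,e,B)\,S(c;A|B)\,\dlog|\Delta(c,B)|\wedge\dlog|\Delta(c,A)|\ ,
\end{equation}
summed over the ordered partitions of $\{1,\ldots,4k\}$ into two elements $c,e$ and two sets $A,B$ of size $2k-1$. If $k\geq2$, this form does not vanish identically on any non-empty open subset of $Y(\R)$.
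\end{thm}

So the construction of \cite{GM} defines a function only when $k=1$. For the second Pontryagin class the obstruction is elementary:
\begin{equation}\label{dp2}
d\,\widehat p_2=\frac1{512\,\pi^4}\,\Alt_8\Big(\log|\Delta_{2345}|\,\log|\Delta_{3456}|\;\dlog|\Delta_{1234}|\wedge\dlog|\Delta_{4567}|\Big)\ .
\end{equation}
Here $\Alt_8$ is the signed sum over all $8!$ permutations of the indices.

\subsubsection{Forms of arbitrary degree}

\begin{thm}\label{thm3}
Let $k\geq1$. The form $\widehat p_k$ is non-zero if and only if $s=2k$ and $2\leq r\leq 2k$. In this range, $\pi^{2k}\widehat p_k$ is the explicit $\Q$-linear combination, given by $(\ref{general})$, of functions $S(I|J)$ times exterior products of forms $\dlog|\Delta_M|$.
\end{thm}

\begin{thm}\label{thm4}
On a dense Zariski open set, $S(I|J)$ is the explicit polynomial $(\ref{Shyper})$ in single-valued multiple polylogarithms. It has integer coefficients and weight $r-1$, and its arguments are ratios of determinants $\Delta_M$.
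\end{thm}

\begin{cor}\label{corall}
The form $\widehat P$ is polylogarithmic whenever one of the following holds: $P$ is a Pontryagin form $p_k(E)$ or $p_k(Q)$; $\widehat P$ has degree at most $1$; $\min(r,s)\leq3$; or $P$ has degree at most $8$.
\end{cor}

\subsection{Discussion}
The method is to avoid integrating over $\Sigma$ directly. A Pontryagin form of $Q$ is a direct image of a power of the Fubini--Study form. Once it is written in this way, the integral over $\Sigma$ is trivial, and what remains is an integral over $\Pro^{r-1}(\C)$ whose singularities are hyperplanes. This can be computed one variable at a time.

Several ingredients are not new. Direct images of logarithmic forms from projective space are the basis of Goncharov's Chow polylogarithms \cite{Go1}, and lemma \ref{lemred}(a) is in \cite[\S3.2]{GZ}. Rojas \cite{Ro} relates an integral over a simplex to an integral over projective space for the Borel class. Integrals such as $(\ref{Sdef})$ are single-valued periods in the sense of Brown and Dupont \cite{BD}. The technique of integrating with hyperlogarithms, in a variable in which all singularities are linear, is due to Brown \cite{Br2}. The ratios $\rho_j$ of \S\ref{secthyper} were introduced by Charlton, Gangl and Radchenko \cite{CGR}, who used them to express the multivalued Aomoto polylogarithm as an iterated integral. Vanishing results of the kind in theorem \ref{thm3} go back to \cite{GM} and to Damiano (see \cite{Ro}); the new part of that criterion is the non-vanishing.

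We do not treat arbitrary products of Pontryagin forms. Outside the cases of corollary \ref{corall}, we do not know whether their integrals are polylogarithmic.

\subsection{Plan of the paper}
In \S2 we derive the integral over projective space, and in \S3 we study the functions $S(I|J)$. The formulae of theorems \ref{thm1}--\ref{thm3} are obtained in \S4, and theorem \ref{thm4} is proved in \S5. The non-vanishing statements are proved in \S6. In \S7 we work out ranks two and three, and deduce $(\ref{dp2})$.

\section{Parametric representations}
The definition $(\ref{Phi})$ makes sense over $\C$, and we let $Y=Y(\C)$. Write $\widehat c_j$ for the integral over $\Sigma$ of the invariant Chern form $c_j(Q)$ on $\Gr(r,\C^N)$. Then
\begin{equation}\label{pc}
\widehat p_k=(-1)^k\,\widehat c_{2k}\big|_{Y(\R)}\ .
\end{equation}
We orient $\Sigma$ by $dt_N\wedge\ldots\wedge dt_2$, and write fibre differentials first when integrating along fibres. Using all the components of the real diagonal torus, instead of the positive one, would multiply every form by $2^{N-1}$.

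\subsection{Integration over projective space}\label{sectint}
Let $\Pro=\Pro^{r-1}(\C)$, with homogeneous coordinate $x$. The divisors $Z_i=\{l_i(x)=0\}$ in $Y\times\Pro$ have normal crossings relative to $Y$. Near any point, those which pass through it are therefore given by distinct fibre coordinates $z_i$.

Every form which we integrate over $\Pro$ is locally a sum of smooth forms divided by products of the $z_i$ and $\ol z_i$, \emph{in which each index occurs at most once}. Such a form is absolutely integrable on each fibre. By a partition of unity, its integral is a smooth form on $Y$. This integral is also its direct image as a current, so it commutes with $\partial$ and $\ol\partial$. The latter may be computed one factor at a time from
\begin{equation}\label{PL}
\ol\partial\,\frac{dz}{z}=2\pi i\,[z=0]\ ,\qquad \partial\,\frac{d\ol z}{\ol z}=-2\pi i\,[z=0]\ .
\end{equation}

\begin{prop}\label{propTheta}
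Let $\Theta=d\arg(l_2/l_1)\wedge\ldots\wedge d\arg(l_N/l_1)$, a form on $Y\times\Pro$. Then $\widehat c_j=0$ for $j\neq s$, and
$$\widehat c_s=(2\pi)^{1-N}\int_\Pro\Theta\ .$$
\end{prop}

\begin{proof}
Let $\kappa$ be the Fubini--Study form on $\Pro^{N-1}(\C)$, with integral $1$ on a line. Pull it back to the bundle $\Pro(E)$ of lines in $E$. The fibre integral of $\kappa^{r-1+j}$ represents the Segre class of $E$, which is the class of $c_j(Q)$. Both forms are $U(N)$-invariant, and an invariant form on a compact symmetric space is determined by its class. They are therefore equal.

The pull-back of $\Pro(E)$ by $\Phi$ is $\Sigma\times Y\times\Pro$. It maps to $\Pro^{N-1}(\C)$ by $(t,l,x)\mapsto[\sqrt{t_i}\,l_i(x)]$. In polar coordinates, the pull-back of $\kappa$ is
$$\frac1{2\pi}\sum_{i=2}^N du_i\wedge d\arg\frac{l_i}{l_1}\ ,\qquad
u_i=\frac{t_i|l_i(x)|^2}{\sum_n t_n|l_n(x)|^2}\ .$$
Each term contains at most one differential along $\Sigma$, which has dimension $N-1$. Hence $\widehat c_j=0$ if $r-1+j<N-1$, that is, if $j<s$. If $j>s$ then $c_j(Q)=0$. For $j=s$ we have
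$$\kappa^{N-1}=(N-1)!\,(2\pi)^{1-N}\,du_N\wedge\ldots\wedge du_2\wedge\Theta\ .$$
For fixed $(l,x)$ outside the $Z_i$, the map $t\mapsto u$ is an orientation-preserving diffeomorphism of $\Sigma$. The integral of $du_N\wedge\ldots\wedge du_2$ over $\Sigma$ is thus $1/(N-1)!$, and its integrand is positive. Since $\Theta$ is absolutely integrable on $\Pro$, Fubini's theorem applies and gives the result.
\end{proof}

\subsection{Products of characteristic forms}

\begin{lem}\label{lemorbit}
The Chern forms of $E$ and $Q$ of positive degree vanish on each orbit $\Phi(\Sigma\times\{l\})$. Consequently $\widehat P=0$ if $\widehat P$ has degree $0$, or if it has degree $1$ and $P$ is a product of two characteristic forms of positive degree.
\end{lem}

\begin{proof}
Along the orbit, $E$ is the trivial bundle $\C^r$ with the metric $g=\sum t_i\,l_i^*l_i$. Its connection matrix is $\frac12g^{-1}dg$, and its curvature is $-\frac14(g^{-1}dg)^2$. The trace of an even power of a matrix of one-forms is zero. So the Chern forms of $E$ vanish on the orbit, and so do those of $Q$, since $c(E)c(Q)=1$. It follows that every term in the pull-back by $\Phi$ of a product of two such forms contains at least two differentials along $Y$.
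\end{proof}

\section{Single-valued Aomoto polylogarithms}

\subsection{Reduction of logarithmic forms}
Let $\alpha_i=\dlog l_i(x)$, where $d$ acts on both $l$ and $x$, and let $\alpha_M=\bigwedge_{i\in M}\alpha_i$. Let $\iota$ be contraction with the holomorphic Euler field in $x$. It is an odd derivation which sends $\alpha_i$ to $1$, and kills $\ol\alpha_i$ and all forms on $Y$. We have $\Omega_M=\iota\,\alpha_M$.

For holomorphic forms on $Y\times\Pro$, write $\equiv$ for equality modulo terms of degree less than $r-1$ along $\Pro$. We use the same sign for products of holomorphic and antiholomorphic forms, modulo terms of degree less than $2r-2$ along $\Pro$. Such terms do not contribute to integrals over $\Pro$.

If $H$ is a set of $r-1$ indices, let $x_H\in\Pro$ be the common zero of the $l_h$ for $h\in H$. Note that $l_j(x_H)/l_m(x_H)=\Delta(H,j)/\Delta(H,m)$.

\begin{lem}\label{lemred}
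(a) If $M=\{i_1<\ldots<i_{r+1}\}$, then
$$\Omega_M\equiv\sum_{a=1}^{r+1}(-1)^{a-1}\,\dlog\Delta_{M\sm i_a}\wedge\Omega_{M\sm i_a}\ .$$
(b) Let $|M|\geq r$ and $m=\min M$. Then $\Omega_M\equiv\sum_I\Omega_I\wedge\eta_{M,I}$, summed over the subsets $I=\{m\}\cup H$ of $M$ of size $r$, where
$$\eta_{M,I}=\eps(H,M\sm I)\bigwedge_{j\in M\sm I}\dlog\frac{\Delta(H,j)}{\Delta(H,m)}\ .$$
\end{lem}

\begin{proof}
(a) By Cramer's rule, the functions $g_a=\Delta_{M\sm i_a}\,l_{i_a}(x)$ satisfy $\sum(-1)^ag_a=0$. The $r$-form $\iota\bigwedge_a\dlog g_a$ is therefore pulled back from a space of dimension $r-1$, and so it vanishes. Expand it to first order in the forms $\dlog\Delta_{M\sm i_a}$.

(b) Evaluate the part of $\Omega_M$ of fibre degree $r-1$ on tangent vectors to $Y$. This gives a form of top degree on $\Pro$ with at most simple poles along $|M|$ hyperplanes. The space of such forms has dimension $\binom{|M|-1}{r-1}$, which is the number of sets $I$. Among the points $x_{H'}$ with $H'\subset M\sm m$, the form $\Omega_I$ has iterated residue $1$ at $x_H$, and $0$ at the others. So the $\Omega_I$ are a basis, and the coefficient of $\Omega_I$ is the residue at $x_H$. The residue of $\Omega_M=\bigwedge_{j\neq m}\dlog(l_j/l_m)$ at $x_H$ is $\eta_{M,I}$.
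\end{proof}

\subsection{The differential equation}
The function $S(I|J)$ is skew-symmetric in the forms indexed by $I$, and in those indexed by $J$. The constant $\gamma_r$ is chosen so that $S(J|I)=\ol{S(I|J)}$. On $Y(\R)$, the substitution $x\mapsto\ol x$ shows that $S(I|J)$ is real, and hence symmetric in $I$ and $J$.

\begin{prop}\label{propdiff}
Let $r\geq2$, $I=\{i_1<\ldots<i_r\}$ and $J=\{j_1<\ldots<j_r\}$. Then
\begin{align}
\partial S(I|J)&=\sum_{a,b}(-1)^{a+b}\,S(j_b;I\sm i_a|J\sm j_b)\;\dlog\Delta(I\sm i_a,j_b)\ ,\label{dS}\\
\ol\partial S(I|J)&=\sum_{a,b}(-1)^{a+b}\,S(i_a;I\sm i_a|J\sm j_b)\;\ol{\dlog\Delta(J\sm j_b,i_a)}\ .\label{dbarS}
\end{align}
\end{prop}

\begin{proof}
By $(\ref{PL})$, we have $\partial\,\ol{\Omega_J}=2\pi i\sum_b(-1)^{b-1}[Z_{j_b}]\wedge\ol{\Omega_{J\sm j_b}}$. Hence
$$\partial\int_\Pro\Omega_I\wedge\ol{\Omega_J}=(-1)^{r-1}2\pi i\sum_b(-1)^{b-1}\int_{Z_{j_b}/Y}\Omega_I\wedge\ol{\Omega_{J\sm j_b}}\ .$$
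Locally on $Y$, choose a basis of $\ker l_{j_b}$ in which the determinants of the restricted forms are $\Delta(\,\cdot\,,j_b)$. Apply lemma \ref{lemred}(a) in rank $r-1$ to $\Omega_I$. Since $(-1)^{r-1}2\pi i\,\gamma_r=\gamma_{r-1}$, this gives $(\ref{dS})$. The second equation is the complex conjugate of the first, with $I$ and $J$ exchanged.
\end{proof}

Up to the factor $(-1)^{r-1}$, equation $(\ref{dS})$ is the recursion satisfied by $\mathcal A_{r-1}(J;I)$; see \cite[\S2.1]{Go2} and \cite[\S3]{CGR}.

\section{Evaluation of the forms}\label{secteval}

\subsection{The general formula}
Choose an auxiliary linear form $l_0$ such that $l_0,\ldots,l_N$ are in general position. The form $\Theta$ does not depend on it. We have
\begin{equation}\label{Thetaiota}
(2i)^{N-1}\Theta=\iota\bigwedge_{i=1}^N(\alpha_i-\ol\alpha_i)\ ,
\end{equation}
and this expression involves only the differences of the $\ol\alpha_i$. We may therefore replace each $\ol\alpha_i$ by $\ol\alpha_i-\ol\alpha_0$. Expanding the product gives
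\begin{equation}\label{expand}
(2i)^{N-1}\Theta=\sum_{K\sqcup L=\{1,\ldots,N\}}(-1)^{|L|}\,\eps(K,L)\;\Omega_K\wedge\ol{\Omega_{0\cup L}}\ .
\end{equation}
The sets $K$ and $0\cup L$ are disjoint, so each term is integrable by \S\ref{sectint}. Only the terms with $|K|\geq r$ and $|L|\geq r-1$ contribute. Put
$$\mu=(4\pi i)^{1-N}\gamma_r^{-1}=(-1)^{r(r-1)/2}\,2^{1-N}(2\pi i)^{-s}\ .$$
Applying lemma \ref{lemred}(b) to both factors, and using proposition \ref{propTheta}, we obtain
\begin{equation}\label{general}
\widehat c_s=\mu\sum_{K,L}\ \sum_{I,J}(-1)^{|L|+(r-1)|K|}\,\eps(K,L)\;S(I|J)\;\eta_{K,I}\wedge\ol{\eta_{0\cup L,J}}\ .
\end{equation}
Here $I\subset K$ and $J\subset0\cup L$ have size $r$, and contain $\min K$ and $0$ respectively. With $(\ref{pc})$, this is the formula of theorem \ref{thm3}.

The vanishing part of that theorem also follows. If $s\neq2k$, use proposition \ref{propTheta}. Suppose that $s=2k$, so that $\widehat p_k$ has degree $2k-r+1$. If $r>2k$, the degree is negative or lemma \ref{lemorbit} applies. If $r=1$, then $\Theta$ vanishes on $Y(\R)$.

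\subsection{The one-forms}
Let $s=r$. We compute the part $\widehat c_r^{\,1,0}$ of type $(1,0)$. It comes from the terms of $(\ref{expand})$ with $|K|=r+1$ and $|L|=r-1$, and we apply lemma \ref{lemred}(a) to $\Omega_K$.

Let $n$ be the $a$-th element of $K$. Put $I=K\sm n$ and $J=L\cup n$, and suppose that $n$ is the $b$-th element of $J$. Then
$$(-1)^{a-1}\eps(K,L)=\eps(n,I,L)=(-1)^{r+b-1}\eps(I,J)\ .$$
Moreover $\sum_b(-1)^{b-1}\Omega_{0\cup(J\sm j_b)}=\Omega_J$. The terms under consideration are thus congruent to $-\sum\eps(I,J)\,\dlog\Delta_I\wedge\Omega_I\wedge\ol{\Omega_J}$, and so
\begin{equation}\label{c10}
\widehat c_r^{\,1,0}=-\mu\sum_{I,J}\eps(I,J)\,S(I|J)\,\dlog\Delta_I\ .
\end{equation}

\begin{proof}[Proof of theorem \ref{thm1}]
The form $\widehat c_r$ is real, so it is twice the real part of $(\ref{c10})$. For $r=2k$ we have $\mu=2^{1-4k}(2\pi)^{-2k}$, and $(\ref{c10})$ is real on $Y(\R)$. Now $(\ref{oneform})$ follows from $(\ref{pc})$.

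If $\widehat P$ is a one-form, then $P$ has degree $N=4k$ for some $k$. Write $P$ as a multiple of $p_k(Q)$ plus products. The products contribute nothing by lemma \ref{lemorbit}, and $\widehat p_k=0$ unless $s=2k$.
\end{proof}

\subsection{The differential of the one-forms}
By $(\ref{PL})$, the currents $\partial(d\arg z)$ and $\ol\partial(d\arg z)$ are both equal to $\pi[z=0]$. Hence $\partial\Theta=\ol\partial\Theta$, and so $\partial\widehat c_r=\ol\partial\widehat c_r$. Comparing types gives
$$\partial\widehat c_r^{\,1,0}=0\ ,\qquad \ol\partial\widehat c_r^{\,0,1}=0\ ,\qquad \partial\widehat c_r^{\,0,1}=\ol\partial\widehat c_r^{\,1,0}\ .$$
Therefore $d\widehat c_r=2\,\ol\partial\widehat c_r^{\,1,0}$. Differentiate $(\ref{c10})$ using $(\ref{dbarS})$, and put $c=i_a$, $A=I\sm c$, $e=j_b$ and $B=J\sm e$. Since $(-1)^{a+b}\eps(I,J)=\eps(c,A,e,B)$, restriction to $Y(\R)$ yields $(\ref{dform})$.

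\section{Integration using hyperlogarithms}\label{secthyper}

\subsection{Single-valued hyperlogarithms}
Let $a_1,\ldots,a_m$ be distinct non-zero complex numbers. The hyperlogarithm
$$G(a_1,\ldots,a_m;z)=\int_0^z G(a_2,\ldots,a_m;w)\,\frac{dw}{w-a_1}\ ,\qquad G(\emptyset;z)=1\ ,$$
is the multiple polylogarithm $(-1)^m\Li_{1,\ldots,1}(a_{m-1}/a_m,\ldots,a_1/a_2,z/a_1)$. It has a single-valued version $\LL(a_1,\ldots,a_m;z)$; see \cite{Br1} and \cite[\S3.2]{CDG}. This is a polynomial in multiple polylogarithms of rational functions of $a_1,\ldots,a_m,z$, and in their complex conjugates. We have $\LL(\emptyset;z)=1$, and for $m\geq1$ we use the following properties.
\begin{enumerate}
\item It is smooth and single-valued for $z\in\C\sm\{a_1,\ldots,a_m\}$, and vanishes at $z=0$.
\item $\partial_z\LL(a_1,\ldots,a_m;z)=\LL(a_2,\ldots,a_m;z)/(z-a_1)$.
\item It grows at most like a power of a logarithm at each $a_i$ and at $\infty$.
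\end{enumerate}
For example, $\LL(a;z)=\log|1-z/a|^2$.

For distinct non-zero $a_0,\ldots,a_m$, define $\HH(a_0)=1$ and
$$\HH(a_0,\ldots,a_m)=\sum_{0=j_0<j_1<\ldots<j_p=m}(-1)^p\prod_{\nu=1}^p\LL(a_{j_{\nu-1}+1},\ldots,a_{j_\nu};a_{j_{\nu-1}})\ .$$
Now put
$$\HH_z(a_0,\ldots,a_m)=\sum_{j=0}^m\LL(a_1,\ldots,a_j;z)\,\HH(a_j,\ldots,a_m)\ .$$
Then $\HH_0=\HH$, and for $m\geq1$ it follows from the definitions that
\begin{equation}\label{Hrec}
\HH_{a_0}(a_0,\ldots,a_m)=0\ ,\qquad \partial_z\HH_z(a_0,\ldots,a_m)=\frac{\HH_z(a_1,\ldots,a_m)}{z-a_1}\ .
\end{equation}

\subsection{Integration along a pencil}
In this paragraph we call the forms indexed by $I$ and $J$ respectively $l_1,\ldots,l_r$ and $m_1,\ldots,m_r$. We assume that the ratios $\Delta(l_1,H)/\Delta(m_1,H)$ are pairwise distinct, as $H$ runs over the sets of $r-1$ forms other than $l_1$ and $m_1$. This holds on a dense Zariski open set, because the determinants are pairwise non-proportional irreducible polynomials.

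For orderings $\sigma=(\sigma_1,\ldots,\sigma_{r-1})$ and $\tau=(\tau_1,\ldots,\tau_{r-1})$ of $\{2,\ldots,r\}$, put
$$\rho_j=\frac{\Delta(l_1,m_{\tau_1},\ldots,m_{\tau_j},l_{\sigma_{j+1}},\ldots,l_{\sigma_{r-1}})}{\Delta(m_1,m_{\tau_1},\ldots,m_{\tau_j},l_{\sigma_{j+1}},\ldots,l_{\sigma_{r-1}})}\ ,\qquad 0\leq j\leq r-1\ .$$
Note that $\rho_0$ does not depend on $\sigma$ or $\tau$. The precise form of theorem \ref{thm4} is
\begin{equation}\label{Shyper}
S(I|J)=\sum_{\sigma,\tau}\sgn(\sigma)\,\sgn(\tau)\;\HH(\rho_0,\ldots,\rho_{r-1})\ .
\end{equation}

\begin{proof}[Proof of theorem \ref{thm4}]
Let $S(z)$ be the value of $S(I|J)$ when $l_1$ is replaced by $l_1-zm_1$. Every determinant becomes a non-zero polynomial in $z$ of degree at most one. We show by induction on $r$ that $S(z)$ equals the right-hand side of $(\ref{Shyper})$ with $\HH_z$ in place of $\HH$. The theorem is the case $z=0$. For $r=1$ both sides are $1$, so let $r\geq2$.

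\emph{The derivative.} In $(\ref{dS})$, the determinant depends on $z$ only if $a,b\geq2$. It is then a constant multiple of $z-\rho_1$, where $\sigma_1=a$ and $\tau_1=b$. Its coefficient is an integral of the same kind in rank $r-1$, whose ratios are $\rho_1,\ldots,\rho_{r-1}$. Deleting $\sigma_1$ and $\tau_1$ multiplies $\sgn(\sigma)\sgn(\tau)$ by $(-1)^{a+b}$. By induction and $(\ref{Hrec})$, the two sides have the same derivative $\partial_z$.

\emph{Growth.} Equations $(\ref{dS})$ and $(\ref{dbarS})$ express $dS(z)$ by integrals of lower rank, multiplied by forms $dz/(z-\rho)$ and their conjugates. By induction on the rank, all these integrals grow at most like a power of a logarithm at the finitely many points $\rho$, and at $\infty$. The difference of the two sides is thus antiholomorphic, with logarithmic growth at each of its singularities. Hence it is constant.

\emph{The constant.} Let $z\to\rho_0$. The right-hand side tends to $0$ by $(\ref{Hrec})$. On the left, only the determinant $\Delta_I$ vanishes in the limit. The hyperplanes therefore keep normal crossings, except at the point $l_2=\ldots=l_r=0$. Near this point we set $m_1=1$ and use the coordinates $y_i=l_i$, for $i\geq2$. The first form is then $\rho_0-z+\sum c_iy_i$, with all $c_i\neq0$. Integrating first in $y_2$ shows that
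$$\int_{|y_i|<1}\frac{d\mathrm{vol}(y)}{|y_2\cdots y_r|\;\big|\rho_0-z+\sum c_iy_i\big|}=O\big(\,|\log|z-\rho_0||\,\big)\ .$$
The numerator of $\Omega_I$ contains the factor $\Delta_I=O(|z-\rho_0|)$. So $S(z)\to0$, and the constant is zero.
\end{proof}

\begin{proof}[Proof of corollary \ref{corall}]
The first two cases follow from $(\ref{general})$, theorems \ref{thm1} and \ref{thm4}, lemma \ref{lemorbit}, and duality. If $r\leq3$, then $p(E)=1+p_1(E)$. Hence $p_k(Q)=(-p_1(E))^k$, and every $P$ is a linear combination of the $p_k(Q)$. The case $s\leq3$ is dual. If $r,s\geq4$ and $P$ has degree at most $8$, then $\widehat P$ has degree at most $1$.
\end{proof}

\section{Symbols and non-vanishing}

\subsection{Linear independence}
Fix a non-empty connected open set $U\subset Y(\R)$. Let $\FF_{-1}=0$. For $w\geq0$, let $\FF_w$ be the space of smooth real functions $f$ on $U$ such that
\begin{equation}\label{df}
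df=\sum_M f_M\,\dlog\Delta_M\qquad\hbox{for some }f_M\in\FF_{w-1}\ .
\end{equation}
Thus $\FF_0=\R$, and $S(I|J)\in\FF_{r-1}$ by proposition \ref{propdiff}. The next lemma is a form of the well-known independence of iterated integrals (see \cite{Ch}).

\begin{lem}\label{lemindep}
Elements of $\FF_w$ which are linearly independent over $\R$ are linearly independent over the field $\R(Y)$ of rational functions.
\end{lem}

\begin{proof}
We use induction on $w$, the case $w=0$ being clear. Choose a basis of $\FF_w$ adapted to the filtration, and fix an expression $(\ref{df})$ for each basis element.

Suppose that there is a non-trivial relation over $\R(Y)$ between the basis elements. By induction, it involves some elements of weight $w$. Choose a relation involving as few of these as possible, and scale it so that one of them has coefficient $1$. Its partial derivatives are relations with fewer elements of weight $w$, so they are trivial. Hence all the coefficients in weight $w$ are constant. The terms of weight $w$ therefore add up to a function $f\in\FF_w\sm\FF_{w-1}$.

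Let $b$ be a basis element of weight $w-1$. Let $\phi$ be its coefficient in the relation, and let $\lambda_M\in\R$ be its coefficient in $f_M$. Then $d\phi+\sum\lambda_M\dlog\Delta_M=0$. Since $d\phi$ has no residues, every $\lambda_M$ is zero. So all the $f_M$ lie in $\FF_{w-2}$, and $f\in\FF_{w-1}$, which is a contradiction.
\end{proof}

In particular the $f_M$ in $(\ref{df})$ are unique. Define the \emph{symbol} of $f\in\FF_w$ recursively by $\symb f=\sum\symb(f_M)\otimes\Delta_M$, starting from the identity on $\FF_0$. It is a linear combination of words of length $w$ in the letters $\Delta_M$, where we ignore the order of the indices in a letter.

Now let $f_\nu\in\FF_w$ and let $\xi_\nu$ be rational differential forms. By the lemma, the tensor $\sum\symb(f_\nu)\otimes_\R\xi_\nu$ depends only on the form $\sum f_\nu\xi_\nu$ on $U$. We call it the symbol of that form. \emph{A form whose symbol is non-zero cannot vanish identically on $U$.}

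\subsection{The symbol of $S(I|J)$}
Let $r\geq2$, and let $H,H'$ be disjoint sets of $r-1$ indices. For orderings $h=(h_1,\ldots,h_{r-1})$ of $H$ and $h'=(h'_1,\ldots,h'_{r-1})$ of $H'$, put
$$D_n=\Delta(h'_1,\ldots,h'_n,h_n,\ldots,h_{r-1})\ ,\qquad 1\leq n\leq r-1\ .$$
With $\sha$ denoting the shuffle product, define
\begin{equation}\label{W}
W(H,H')=\sum_{h,h'}\sgn(h)\,\sgn(h')\sum_{n=0}^{r-1}\,(D_n\otimes\ldots\otimes D_1)\sha(D_{n+1}\otimes\ldots\otimes D_{r-1})\ .
\end{equation}
The words in the inner sum are rearrangements of $D_1,\ldots,D_{r-1}$, and occur with positive coefficients. Exchanging $H$ with $H'$ and reversing both orderings replaces $D_n$ by $D_{r-n}$. Hence $W(H',H)=W(H,H')$.

\begin{prop}\label{propsymb}
On $Y(\R)$ we have
\begin{equation}\label{symbS}
\symb S(I|J)=(-1)^{r-1}\sum_{H\subset I,\ H'\subset J}\eps(I\sm H,H)\,\eps(J\sm H',H')\;W(H,H')\ .
\end{equation}
This symbol is not zero.
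\end{prop}

\begin{proof}
The right-hand side is the signed sum of the inner sums of $(\ref{W})$, taken over all orderings $(i,h_1,\ldots,h_{r-1})$ of $I$ and $(h'_1,\ldots,h'_{r-1},j)$ of $J$. Split each shuffle product according to whether the last letter comes from the first factor or from the second.

In the first case that letter is $D_1=\Delta(I\sm i,h'_1)$. Removing it leaves the same expression for $S(h'_1;I\sm i|J\sm h'_1)$, with the sign which occurs in $(\ref{dS})$. In the second case the letter is $D_{r-1}=\Delta(J\sm j,h_{r-1})$, and we obtain the corresponding term of $(\ref{dbarS})$. The formula follows by induction on $r$.

The letter $D_n$ has exactly $n$ indices in $J$. The set of letters therefore determines the sequence $D_1,\ldots,D_{r-1}$, and hence both orderings. So no cancellation occurs.
\end{proof}

\begin{cor}\label{corprod}
If $r$ is even, the symbol of $S(I|J)$ on $Y(\R)$ is congruent, modulo shuffle products, to the symbol of $-2\,\mathcal A_{r-1}(J;I)$.
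\end{cor}

\begin{proof}
The terms with $n=r-1$ are those generated by $(\ref{dS})$ alone, so they form the symbol of $(-1)^{r-1}\mathcal A_{r-1}(J;I)$. The terms with $n=0$ are their reversals, and a word of odd length is congruent to its reversal modulo products. All other terms are products.
\end{proof}

\subsection{The one-forms are not closed}
\begin{proof}[Proof of theorem \ref{thm2}]
Formula $(\ref{dform})$ was proved in \S\ref{secteval}. Let $r=2k\geq4$. Exchanging $A$ and $B$ changes the sign of $\eps(c,A,e,B)$, because $r-1$ is odd. It also changes the sign of the two-form
$$\psi_{c,A,B}=\dlog\Delta(c,B)\wedge\dlog\Delta(c,A)\ ,$$
and it leaves $S(c;A|B)$ unchanged. The terms of $(\ref{dform})$ are thus equal in pairs. By proposition \ref{propsymb} in rank $r-1$, the symbol of $S(c;A|B)$ is non-zero. So it is enough to show that the forms $\psi_{c,A,B}$, one from each pair, are linearly independent over $\R$.

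Fix $c,A,e,B$. Choose distinct hyperplanes $V_1,V_2$ in the space of linear forms, and consider the tuples $l$ such that
$$l_c\in V_1\cap V_2\ ,\qquad l_a\in V_1\ \ (a\in A)\ ,\qquad l_b\in V_2\ \ (b\in B)\ ,$$
with $l_e$ arbitrary. On this linear space, $\Delta(c,A)$ and $\Delta(c,B)$ vanish.

We claim that no other determinant vanishes identically there. By Rado's theorem \cite{Ra}, one can choose independent vectors, one from each of a family of subspaces, provided that any $n$ of the subspaces span a space of dimension at least $n$. A set of indices which contains $e$, or meets both $A$ and $B$, gives subspaces which span everything. Any other non-empty set lies in $\{c\}\cup A$ or in $\{c\}\cup B$. It gives a span of dimension $r-1$, except for $\{c\}$, which gives dimension $r-2\geq1$. Among sets of size at most $r$, the condition thus fails only for $\{c\}\cup A$ and $\{c\}\cup B$. This proves the claim.

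At a general point of this linear space, exactly two determinants vanish. Their differentials are independent, since varying one $l_a$ changes $\Delta(c,A)$ to first order but not $\Delta(c,B)$, and vice versa. The double residue along these two divisors is $\pm1$ on $\psi_{c,A,B}$, and zero on the forms from all other pairs. This proves the independence, so the symbol of $d\,\widehat p_k$ is non-zero.
\end{proof}

\subsection{Non-vanishing in every rank}
Let $s=2k$ and $2\leq r\leq s$. For disjoint sets $H,H'\subset\{1,\ldots,N\}$ of size $r-1$, let $T$ be the complement of $H\cup H'$, and let $n_0=\min T$. Then $|T|=s-r+2\geq2$. Put
$$\beta(H,H')=\eps(H,H',T)\bigwedge_{n\in T\sm n_0}\dlog\frac{\Delta(H,n)\,\Delta(H',n_0)}{\Delta(H',n)\,\Delta(H,n_0)}\ .$$
Exchanging $H$ and $H'$ multiplies this form by $(-1)^{r-1}(-1)^{|T|-1}=(-1)^s=1$.

\begin{prop}\label{propsymbp}
On $Y(\R)$ we have $\ \symb\widehat p_k=(-1)^k\mu\sum_{H,H'}W(H,H')\otimes\beta(H,H')$.
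\end{prop}

\begin{proof}
In \S\ref{secteval} we obtained a congruence
$$(2i)^{N-1}\Theta\equiv\sum_{I,J}\Omega_I\wedge\ol{\Omega_J}\wedge\xi_{I,J}\ ,$$
where the $\xi_{I,J}$ are forms on the base, and deduced that $\widehat c_s=\mu\sum S(I|J)\,\xi_{I,J}$. The congruence came from lemma \ref{lemred}, applied to each factor separately. It therefore holds with $x$ and $\ol x$ regarded as independent variables.

The sign $\eps(I\sm H,H)$ in $(\ref{symbS})$ is the residue of $\Omega_I$ at $x_H$, and likewise for $J$. So the coefficient of $W(H,H')$ is $(-1)^{r-1}\mu$ times the residue of $(2i)^{N-1}\Theta$ at $x=x_H$, $\ol x=\ol{x_{H'}}$. This residue is zero if $0\in H'$, because $\Theta$ does not involve $l_0$. Otherwise, put $\theta_n=\alpha_n-\ol\alpha_n$ and write $(\ref{Thetaiota})$ as
$$\eps(H,H',T)\bigwedge_{n\in H}(\theta_n-\theta_{n_0})\wedge\bigwedge_{n\in H'}(\theta_n-\theta_{n_0})\wedge\bigwedge_{n\in T\sm n_0}(\theta_n-\theta_{n_0})\ .$$
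Each factor indexed by $H$ has residue $1$, and each factor indexed by $H'$ has residue $-1$. On $Y(\R)$, the residue is therefore $(-1)^{r-1}\beta(H,H')$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm3}]
It remains to show that the symbol in proposition \ref{propsymbp} is non-zero. Fix $H,H'$ and their orderings, and consider the word $D_{r-1}\otimes\ldots\otimes D_1$.

Choose $n\in T$. The form $\beta(H,H')$ has a non-zero residue along $\Delta(H,n)=0$. Indeed, the residue is, up to sign, the exterior product of the same shape formed with $T\sm n$. This is non-zero because each of the ratios $\Delta(H,n')/\Delta(H',n')$ can be varied by moving $l_{n'}$ alone.

If $r=2$, the word occurs only in $W(H,H')$ and $W(H',H)$. These give equal contributions, and we are done.

Suppose that $r\geq3$. The letters $D_a$ and $D_b$ have $r-|a-b|$ indices in common, so the set of letters determines their sequence up to reversal. Reversal corresponds to exchanging $H$ and $H'$. The sequence in turn determines $h_1,\ldots,h_{r-2}$, $h'_2,\ldots,h'_{r-1}$, and the unordered pair $\{h'_1,h_{r-1}\}$. Let $(\widetilde H,\widetilde H')$ be obtained from $(H,H')$ by exchanging these last two indices. Since $W$ and $\beta$ are symmetric, the coefficient of our word is
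$$\lambda\,\beta(H,H')+\lambda'\beta(\widetilde H,\widetilde H')\ ,\qquad\hbox{with }\lambda\neq0\ .$$
Neither $\widetilde H$ nor $\widetilde H'$ equals $H$, so the second form has no pole along $\Delta(H,n)=0$. The coefficient is therefore non-zero.
\end{proof}

\section{Ranks two and three, and the second Pontryagin class}

\subsection{Rank two}
On $Y(\C)$, proposition \ref{propdiff} gives
$$S(i_1i_2|j_1j_2)=\log\left|\frac{\Delta(i_1,j_2)\,\Delta(i_2,j_1)}{\Delta(i_1,j_1)\,\Delta(i_2,j_2)}\right|^2\ .$$
There is no constant of integration, since $Y(\C)$ is connected and both sides are skew-symmetric in $i_1,i_2$. So $(\ref{symbS})$ holds as an identity of functions on $Y(\R)$, with $W(h,h')$ replaced by $2\log|\Delta(h,h')|$. The proof of proposition \ref{propsymbp} then shows that, for $s=2k$,
$$\widehat p_k=-\frac{2^{1-2k}}{(2\pi)^{2k}}\sum_{h<h'}\log|\Delta(h,h')|\;\beta(h,h')\ .$$
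Up to orientation and the factor $2^{N-1}$ mentioned in \S2, this is the formula of \cite{Pi2,Ro}. For $k=1$ it is a multiple of $(\ref{rogers})$.

\subsection{Rank three}
Let $r=3$. With sums over the orderings $(i,h_1,h_2)$ of $I$ and $(h'_1,h'_2,j)$ of $J$, taken with their signs, proposition \ref{propdiff} and the formula in rank two give
$$\partial\big(S(I|J)+S(J|I)\big)=\sum\pm\big(\log|D_2|^2\,\dlog D_1+\log|D_1|^2\,\dlog D_2\big)\ .$$
The function $S(I|J)+S(J|I)$ is real, and the constant of integration again vanishes by skew-symmetry. Hence
\begin{equation}\label{S3}
\mathrm{Re}\,S(I|J)=2\sum\pm\log|\Delta(h'_1,h_1,h_2)|\,\log|\Delta(h'_1,h'_2,h_2)|\ .
\end{equation}
Arguing as in rank two, we find for $s=2k$ that
$$\widehat p_k=-\frac{2^{-1-2k}}{(2\pi)^{2k}}\sum_{H,H'}\log\left|\frac{\Delta(H,h'_1)}{\Delta(H,h'_2)}\right|\,\log\left|\frac{\Delta(H',h_2)}{\Delta(H',h_1)}\right|\;\beta(H,H')\ ,$$
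summed over ordered pairs of disjoint sets $H=\{h_1<h_2\}$ and $H'=\{h'_1<h'_2\}$. This accounts for every Pontryagin polynomial in rank three.

\subsection{The second Pontryagin class}
Let $r=s=4$, so that $C_2=-2^{-6}(2\pi)^{-4}$. Substitute $(\ref{S3})$ into $(\ref{dform})$. The sum over partitions and the sum over orderings of $A$ and $B$ combine into a single alternation over eight indices. Take the term with
$$c=4\ ,\qquad A=(1,2,3)\ ,\qquad e=8\ ,\qquad B=(5,6,7)\ ,$$
for which $\eps(c,A,e,B)=1$. We obtain
$$d\,\widehat p_2=2\,C_2\,\Alt_8\Big(\log|\Delta_{2345}|\,\log|\Delta_{3456}|\;\dlog|\Delta_{4567}|\wedge\dlog|\Delta_{1234}|\Big)\ ,$$
which is $(\ref{dp2})$.

\begin{thebibliography}{GGL}
\bibitem[Pi2]{Pi2} L. Pirio, \emph{On Euler's abelian relation of the web induced by the forgetful maps on the moduli space $\mathcal M_{0,n+3}$: the case when $n$ is even}, arXiv:2610.28956.
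\end{thebibliography}

\end{document}
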